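# A short proof of the Bardet–Surgailis limit theorems for the local Hurst function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardet and Surgailis proved consistency, uniform rates and a multidimensional central limit theorem for the increment ratio estimator of the Hurst function of a multifractional Gaussian process. We derive all of these from one inequality for products of even functions of a Gaussian vector. The inequality follows from a sign symmetry and Taylor's formula. The proof is self-contained and uses no Hermite expansions, diagram formula, cumulants, Malliavin calculus or maximal inequalities. It also gives uniform strong consistency for every bandwidth exponent, with a better rate.

## 1. Results

### Setting

Let $Z$ be a centred Gaussian process on $(0,1)$. Fix $\alpha\in(0,1)$ and put $N=n^{1-\alpha}$. Define

$$V_k=Z(\tfrac kn)-2Z(\tfrac{k+1}n)+Z(\tfrac{k+2}n),\qquad \psi(x,y)=\frac{|x+y|}{|x|+|y|},\quad \psi(0,0)=1,$$

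$$W(t)=\{k\in\mathbb Z:|k-nt|\le N\},\qquad S_n(t)=\frac1{|W(t)|}\sum_{k\in W(t)}\psi(V_k,V_{k+1}).$$

The function $\psi$ is even, scale invariant and takes values in $[0,1]$.

Let $B_H$ be standard fractional Brownian motion. The sequence

$$G_j^H=(4-4^H)^{-1/2}\big(B_H(j)-2B_H(j+1)+B_H(j+2)\big)$$

is stationary with unit variance. Put

$$\Lambda(H)=\mathbb E\,\psi(G_0^H,G_1^H),\qquad R_H(j)=\operatorname{Cov}\big(\psi(G^H_0,G^H_1),\psi(G^H_j,G^H_{j+1})\big),\qquad \sigma^2(H)=\sum_{j\in\mathbb Z}R_H(j).$$

We check in Section 3 that $\Lambda$ is smooth with $\Lambda'>0$. The **increment ratio estimator** is

$$\widehat H_n(t)=\Lambda^{-1}(S_n(t)).$$

If $S_n(t)$ is outside the range of $\Lambda$, any convention may be used.

A *filter of order two* is a real vector $(a_0,\dots,a_q)$ with $\sum a_l=\sum la_l=0\ne\sum l^2a_l$. The class $\mathcal C^\eta$ consists of the $\lfloor\eta\rfloor$ times continuously differentiable functions whose last derivative is $(\eta-\lfloor\eta\rfloor)$-Hölder. For $\kappa\ge0$, the hypotheses are as follows.

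**(A$_\kappa$)** There are $\eta>0$ and functions $H:(0,1)\to(0,1)$ and $c:(0,1)\to(0,\infty)$ in $\mathcal C^\eta$ such that, for every filter of order two,

$$\frac{\operatorname{Var}\sum_l a_lZ((k+l)/n)}{\operatorname{Var}\sum_l a_lB_{H(k/n)}(l/n)}=c(k/n)+o(n^{-\kappa}),$$

uniformly for $k/n$ in compact subsets of $(0,1)$.

**(B)** There are $\gamma>1/2$ and $0\le\theta<\gamma$ such that

$$|\operatorname{Cor}(V_k,V_l)|\le CN^\theta\min(|k-l|,N)^{-\gamma}\qquad(k\neq l),$$

uniformly for $k/n$ and $l/n$ in compact subsets of $(0,1)$.

These are the hypotheses of Bardet and Surgailis [1], except that they require $\theta<\gamma/2$ and impose (B) on every filter. Write

$$\beta=\min(\eta,2),\qquad \nu=\tfrac12(1-\alpha)(1-\theta/\gamma).$$

**Theorem 1.** *Assume (A$_\kappa$) and (B). For every compact interval $J\subset(0,1)$ and every $\delta>0$, almost surely*

$$\sup_{t\in J}|\widehat H_n(t)-H(t)|=O(n^{-\nu+\delta})+O(n^{-\alpha\beta})+o(n^{-\kappa}).$$

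**Theorem 2.** *Assume (A$_\kappa$) and (B) with $\theta=0$, $\kappa\ge(1-\alpha)/2$ and $\alpha>1/(1+2\beta)$. For distinct $t_1,\dots,t_u\in(0,1)$, the vector*

$$\sqrt{2N}\,\big(\widehat H_n(t_h)-H(t_h)\big)_{1\le h\le u}$$

*converges in law to a vector of independent centred Gaussian variables with variances $\sigma^2(H(t_h))/\Lambda'(H(t_h))^2$.*

### Comparison with the original statements

Theorem 2 is Theorem 2 of [1]. Theorem 1 of [1] has the following four parts, where $\mu=\nu-\alpha/4$ and $\mu_1=\nu-(1+\alpha)/4$.

| Part | Conditions | Conclusion in [1] |
|---|---|---|
| (i) | $\kappa=0$ | $\widehat H_n(t)\to H(t)$ in probability |
| (ii) | $\kappa=0$, $\ \alpha<\frac{\gamma-2\theta}{2(\gamma-\theta)}$ | $\widehat H_n(t)\to H(t)$ a.s. |
| (iii) | $\kappa\ge\mu$, $\ \frac{2\gamma-2\theta}{3\gamma-2\theta+4\gamma\beta}\le\alpha<\frac{2\gamma-2\theta}{3\gamma-2\theta}$ | uniform error on $J$ is $O_P(n^{-\mu})$ |
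| (iv) | $\kappa\ge\mu_1$, $\ \frac{\gamma-2\theta}{3\gamma-2\theta+4\gamma\beta}\le\alpha<\frac{\gamma-2\theta}{3\gamma-2\theta}$ | uniform error on $J$ is a.s. $O(n^{-\mu_1+\delta})$ for all $\delta>0$ |

Our Theorem 1 contains all four. With $\kappa=0$ and $\delta<\nu$, it gives almost sure uniform convergence for every $\alpha\in(0,1)$, hence (i) and (ii). Next,

$$4\gamma\mu=2\gamma-2\theta-\alpha(3\gamma-2\theta),\qquad 4\gamma\mu_1=\gamma-2\theta-\alpha(3\gamma-2\theta).$$

So the lower bounds on $\alpha$ in (iii) and (iv) say exactly that $\alpha\beta\ge\mu$ and $\alpha\beta\ge\mu_1$. Taking $\delta=\alpha/4$ gives (iii) as an almost sure bound. Taking $\delta=(1+\alpha)/4$ gives (iv) with the rate $O(n^{-\mu_1})$.

### Previous proofs

The proof in [1] uses Billingsley's maximal inequality and two results from a companion paper [2]. The first is a moment bound extending one of Taqqu [3], proved by Hermite expansion and the diagram formula. The second is a central limit theorem for nonstationary arrays extending that of Breuer and Major [4], proved by diagrams and cumulants.

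Bertrand, Fhima and Guillin [5] gave a simpler argument for the central limit theorem. It treats the special case of multifractional Brownian motion with $\alpha(1+\eta)>1$, and it invokes the Breuer–Major theorem.

The modern alternatives to diagrams use analysis on Wiener space. Central limit theorems follow from chaos expansion and the Malliavin–Stein method [6]. Moment bounds follow from Meyer's inequalities, as shown by Nourdin and Nualart [7]. Milesis and Zheng [8] give the corresponding maximal inequalities for nonstationary scalar families.

### What is new

The contribution is the proof. Lemma 3 bounds a mixed moment by a product of nearest-neighbour correlations. Summing this bound gives both the moment estimates and the central limit theorem, so both results imported from [2] become unnecessary. To my knowledge this route is new. It is short because it uses the evenness of $\psi$ in full, where the general theory uses only its Hermite rank.

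The better rate in Theorem 1 comes from using all even moments rather than the fourth alone. It could also be obtained from the moment bound in [2].

Several ideas are borrowed:

- Splitting a sum into residue classes is done in [1].
- The summation in two opposite orders in Lemma 4 is a simple form of an argument in [2, 9].
- Taylor expansion in the covariance matrix is used by Gass [10] for cumulants of zeros of Gaussian processes.
- The method of moments is the original approach of [4].

## 2. Two lemmas

Write $\mathbb E_\Sigma$ for expectation under the centred Gaussian law on $\mathbb R^d$ with covariance $\Sigma$. We use the following fact.

**(S)** *For measurable $F:\mathbb R^d\to[-1,1]$, the map $\Sigma\mapsto\mathbb E_\Sigma F$ is smooth on the positive definite matrices. Each derivative is bounded on compact sets, uniformly in $F$.*

Indeed, on such a compact set, each $\Sigma$-derivative of the Gaussian density is bounded by $Ce^{-|x|^2/C}$, so we may differentiate under the integral.

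**Lemma 3.** *Let $X$ be a centred Gaussian vector in $\mathbb R^d$ with unit variances and covariance $\Sigma\ge\lambda\,\mathrm{Id}$, where $\lambda>0$. Let $p\ge2$, and let $A_1,\dots,A_p$ be nonempty, possibly overlapping sets with union $\{1,\dots,d\}$. Let $f_i:\mathbb R^{A_i}\to[-1,1]$ be measurable, with $f_i(-x)=f_i(x)$ and $\mathbb Ef_i(X_{A_i})=0$. Put*

$$m_i=\max\Big\{|\Sigma_{ab}|:\ a\in A_i,\ b\in\bigcup_{j\ne i}A_j\Big\}.$$

*Then*

$$\Big|\mathbb E\prod_{i=1}^pf_i(X_{A_i})\Big|\le C(d,p,\lambda)\,m_1\cdots m_p .$$

*Proof.* If some $m_i=0$, the expectation vanishes by independence. Otherwise put

$$\varepsilon=\frac{\lambda}{4d},\qquad I=\{i:m_i<\varepsilon\},\qquad y_i=\sqrt{m_i/\varepsilon}\in(0,1)\quad(i\in I).$$

If $I$ is empty, the claim holds with $C=\varepsilon^{-p}$. For $i\in I$, the set $A_i$ is disjoint from all the other sets, because $m_i<1$.

For $z\in[-1,1]^I$, define a matrix $\Sigma(z)$ as follows. For each $i\in I$, multiply by $z_i/y_i$ every entry $\Sigma_{ab}$ with exactly one of $a,b$ in $A_i$. Thus $\Sigma(y)=\Sigma$.

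An entry of $\Sigma$ affected only by $i$ has modulus at most $m_i\le\varepsilon y_i$. An entry affected by both $i$ and $j$ has modulus at most $\sqrt{m_im_j}=\varepsilon y_iy_j$. So every nonconstant entry of $\Sigma(z)$ is $z_i$ or $z_iz_j$ times a coefficient of modulus at most $\varepsilon$. Consequently

$$\|\Sigma(z)-\Sigma\|\le2d\varepsilon=\lambda/2 .$$

Hence $\Sigma(z)$ stays in the compact set of correlation matrices that are at least $\frac\lambda2\mathrm{Id}$. By (S) and the chain rule, all derivatives of order at most $2p$ of

$$\Phi(z)=\mathbb E_{\Sigma(z)}\prod_{i=1}^p f_i$$

are bounded by a constant $C(d,p,\lambda)$.

The function $\Phi$ has two properties.

- It is even in each $z_i$. Changing the sign of $z_i$ amounts to replacing $X_{A_i}$ by $-X_{A_i}$, which leaves the product unchanged.
- It vanishes when $z_i=0$. In that case $X_{A_i}$ keeps its original law and is independent of the other coordinates.

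An even $C^2$ function $g$ on $[-1,1]$ with $g(0)=0$ satisfies $|g(x)|\le x^2\sup|g''|$. Apply this to each variable in turn, noting that both properties in $z_i$ survive differentiation in the other variables. We obtain

$$|\Phi(y)|\le C\prod_{i\in I}y_i^2=C\prod_{i\in I}\frac{m_i}\varepsilon\le C\prod_{i=1}^p\frac{m_i}{\varepsilon}.\qquad\blacksquare$$

**Lemma 4.** *Let $p\ge2$ and let $K$ be a finite set. Let $r_1,\dots,r_p:K^2\to[0,\infty)$ satisfy $\sum_{l\in K}r_i(k,l)^2\le Q_i$ for all $k\in K$. Then*

$$\sum_{k_1,\dots,k_p\in K}\ \prod_{i=1}^p\max_{j\ne i}r_i(k_i,k_j)\le p^p\,|K|^{p/2}(Q_1\cdots Q_p)^{1/2}.$$

*Proof.* Bound each maximum by a sum and expand. This gives at most $p^p$ products $\prod_ir_i(k_i,k_{\tau(i)})$, with $\tau(i)\ne i$. Write such a product as $P_+P_-$, where $P_+$ contains the factors with $\tau(i)>i$ and $P_-$ contains the rest.

Sum $P_+^2$ over $k_1,k_2,\dots,k_p$, in that order. When we reach $k_i$, the only remaining factor that can contain it is the $i$-th. So this step costs at most $Q_i$ if $\tau(i)>i$, and $|K|$ otherwise.

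Sum $P_-^2$ in the reverse order. Now step $i$ costs at most $Q_i$ if $\tau(i)<i$, and $|K|$ otherwise. Therefore

$$\Big(\sum P_+^2\Big)\Big(\sum P_-^2\Big)\le\prod_{i=1}^p\big(|K|\,Q_i\big),$$

and the Cauchy–Schwarz inequality finishes the proof. $\blacksquare$

## 3. Consequences of the hypotheses

From now on $n$ is large, and every index $k$ has $k/n$ in a fixed compact subinterval of $(0,1)$. Estimates are uniform in such indices. Constants may depend on the moment order $p$, but not on $n$.

### The limit sequence

Every finite covariance matrix of $(G_j^H)$ is positive definite. Indeed, the spectral representation of fractional Brownian motion gives, for some $C_H>0$ and every nonzero finite sequence $(b_j)$,

$$\operatorname{Var}\sum_jb_jG_j^H=C_H\int_{\mathbb R}\Big|\sum_jb_je^{\mathrm ijx}\Big|^2\frac{|1-e^{\mathrm ix}|^4}{|x|^{2H+1}}\,dx>0. \tag{1}$$

Next we check that $\Lambda$ is smooth with $\Lambda'>0$. With $\zeta=\log_49>1$,

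$$\rho(H):=\mathbb E\,G_0^HG_1^H=-2+\frac{9-9^H}{2(4-4^H)}=-2+\frac\zeta2\int_0^1\big(4x+4^H(1-x)\big)^{\zeta-1}dx .$$

So $\rho'>0$, and $|\rho|<1$ by (1). The variables $G_0^H\pm G_1^H$ are independent, and $|x|+|y|=\max(|x+y|,|x-y|)$. Hence

$$\Lambda=\mathbb E\min(1,\omega|Y|),\qquad \omega=\sqrt{(1+\rho)/(1-\rho)},$$

where $Y$ is standard Cauchy. The derivative of this expression in $\omega$ is $\pi^{-1}\log(1+\omega^{-2})>0$, which proves the claim.

### Local covariances

Let $s_k^2=\operatorname{Var}V_k$, which is positive by (A$_\kappa$). Fix $i,j\ge0$. The variables $V_{k+i}$, $V_{k+j}$ and $V_{k+i}+V_{k+j}$ are given by filters of order two based at $k/n$, with $\sum l^2a_l=2,2,4$ respectively. Apply (A$_\kappa$) to these three filters and polarize. Dividing by the case $i=j=0$ gives

$$s_k^{-2}\operatorname{Cov}(V_{k+i},V_{k+j})=\operatorname{Cov}\big(G_i^{H(k/n)},G_j^{H(k/n)}\big)+o(n^{-\kappa}). \tag{2}$$

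### Bias

Let $g=\Lambda\circ H$. By (1), (2), (S) and the scale invariance of $\psi$,

$$\mathbb E\,\psi(V_k,V_{k+1})=g(k/n)+o(n^{-\kappa}). \tag{3}$$

Let $k\in W(t)$. If $\beta\le1$, then $g(k/n)-g(t)=O(n^{-\alpha\beta})$. If $\beta>1$, then

$$g(k/n)-g(t)=g'(t)(k/n-t)+O(n^{-\alpha\beta}),$$

and the average of $k/n-t$ over $W(t)$ is $O(1/n)$. In both cases, for every compact interval $J\subset(0,1)$,

$$\sup_{t\in J}|\mathbb ES_n(t)-\Lambda(H(t))|=o(n^{-\kappa})+O(n^{-\alpha\beta}+n^{-1}). \tag{4}$$

### Mixed moments

Put

$$X_k=V_k/s_k,\qquad \xi_k=\psi(V_k,V_{k+1})-\mathbb E\,\psi(V_k,V_{k+1}),\qquad r(k,l)=\max_{i,j\in\{0,1\}}|\mathbb E\,X_{k+i}X_{l+j}|.$$

We have $r\le1$. If $|k-l|\ge2$, each lag in this maximum is at least $|k-l|/2$. So (B) gives a constant $C_0$ with

$$r(k,l)\le C_0N^\theta\min(|k-l|,2N)^{-\gamma}\qquad(k\ne l). \tag{5}$$

Call a set $K$ of indices *$(p,\lambda)$-regular* if, for all $k_1,\dots,k_p\in K$, the vector $X_A$ with $A=\bigcup_i\{k_i,k_i+1\}$ has covariance at least $\lambda\,\mathrm{Id}$.

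Each $\xi_k$ is a centred even function of $(X_k,X_{k+1})$, bounded by $1$. So for a $(p,\lambda)$-regular set $K$, Lemma 3 gives

$$|\mathbb E\,\xi_{k_1}\cdots\xi_{k_p}|\le C(p,\lambda)\prod_{i=1}^p\max_{j\ne i}r(k_i,k_j)\qquad(k_1,\dots,k_p\in K). \tag{6}$$

Repeated indices are allowed in (6).

## 4. Proof of Theorem 1

We may assume $\delta<\nu$. Fix an even integer $p>3/\delta$. By (1) and (2), there is $\lambda\in(0,1)$ such that every pair $(X_k,X_{k+1})$ has covariance at least $2\lambda\,\mathrm{Id}$.

Choose a constant $D$ with $C_0D^{-\gamma}\le\lambda/(2p)$, and let $\ell=\lceil DN^{\theta/\gamma}\rceil$. Since $\theta<\gamma$, we have $\ell\le N$ for large $n$.

Let $K$ be the intersection of $W(t)$ with a residue class modulo $\ell$. Then $|K|\le3N/\ell$. For $k,l\in K$ with $|k-l|=j\ell>0$, (5) gives

$$r(k,l)\le\frac{\lambda}{2p}\,j^{-\gamma}.$$

Thus the pairs $\{k,k+1\}$, $k\in K$, are disjoint. In the covariance matrix of at most $p$ of these pairs, the part outside the diagonal $2\times2$ blocks has norm at most $\lambda$. So $K$ is $(p,\lambda)$-regular. Also

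$$\sum_{l\in K}r(k,l)^2\le1+2\sum_{j\ge1}j^{-2\gamma}<\infty.$$

By (6) and Lemma 4, $\|\sum_{k\in K}\xi_k\|_p\le C(N/\ell)^{1/2}$. Add the $\ell$ residue classes and divide by $|W(t)|\ge N$. Uniformly in $t\in J$,

$$\|S_n(t)-\mathbb ES_n(t)\|_p\le C(\ell/N)^{1/2}\le Cn^{-\nu}.$$

The variable $S_n(t)$ depends on $t$ only through the integer interval $W(t)$, and there are at most $n^2$ such intervals. By Markov's inequality and a union bound,

$$\mathbb P\Big(\sup_{t\in J}|S_n(t)-\mathbb ES_n(t)|>n^{-\nu+\delta}\Big)\le Cn^{2-p\delta}.$$

This is summable in $n$. The Borel–Cantelli lemma and (4) give, almost surely,

$$\sup_{t\in J}|S_n(t)-\Lambda(H(t))|=O(n^{-\nu+\delta})+O(n^{-\alpha\beta})+o(n^{-\kappa}).$$

The right side tends to zero, and $\Lambda^{-1}$ is Lipschitz on a neighbourhood of the compact set $\Lambda(H(J))$. The theorem follows. $\blacksquare$

## 5. Proof of Theorem 2

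Now $\theta=0$. Fix real numbers $b_1,\dots,b_u$. For large $n$ the windows $W(t_h)$ are disjoint. Let $K$ be their union, so $|K|\le3uN$, and put $w_k=b_h$ for $k\in W(t_h)$. Define

$$T_n=\frac1{\sqrt{2N}}\sum_{k\in K}w_k\xi_k,\qquad v=\sum_hb_h^2\,\sigma^2(H(t_h)).$$

We show that the moments of $T_n$ converge to those of $\mathcal N(0,v)$. The first moment is zero, so fix $p\ge2$.

### Step 1. Distant blocks become independent

Suppose that, along some sequence $n\to\infty$, indices $k_1,\dots,k_q$ satisfy $k_i/n\to x_i$ and $|k_i-k_{i'}|\to\infty$ for $i\ne i'$. Then the following holds for each fixed $M$.

**(L)** *The covariance matrix of $(V_{k_i+j}/s_{k_i})_{i\le q,\,|j|\le M}$ converges to that of $q$ independent vectors $(G_j^{H(x_i)})_{|j|\le M}$. The same is true of $(X_{k_i+j})_{i\le q,\,|j|\le M}$.*

Indeed, (2) at the base point $k_i-M$ shows that $s_{k_i+j}/s_{k_i}\to1$ and identifies the diagonal blocks. The other blocks tend to zero by (B). By (1), the limit is positive definite.

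It follows that $K$ is $(p,\lambda)$-regular for some $\lambda>0$ and all large $n$. Otherwise there would be, along a sequence $n\to\infty$, indices $a_1<\dots<a_d$ with $d\le2p$ such that the least eigenvalue of the covariance of $(X_{a_i})_{i\le d}$ tends to zero. Pass to a subsequence on which $d$ is constant, each $a_i/n$ converges, and each gap $a_{i+1}-a_i$ is constant or tends to infinity. By (L), the covariance converges to a principal submatrix of a positive definite matrix. This is a contradiction.

So (6) applies to every term of

$$\mathbb ET_n^p=(2N)^{-p/2}\sum_{k_1,\dots,k_p\in K}w_{k_1}\cdots w_{k_p}\,\mathbb E\,\xi_{k_1}\cdots\xi_{k_p}. \tag{7}$$

Also, in the situation of (L) and for fixed integers $j_1,\dots,j_q$,

$$\mathbb E\prod_{i=1}^q\xi_{k_i}\xi_{k_i+j_i}\longrightarrow\prod_{i=1}^qR_{H(x_i)}(j_i). \tag{8}$$

To see this, expand the product. The centring constants converge by (3). By scale invariance, each product of $\psi$'s is a fixed bounded function of the first vector in (L), so its expectation converges by (S).

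Taking $q=1$ in (8), and using (5) and the two-factor case of (6), gives $|R_{H(t_h)}(j)|\le C|j|^{-2\gamma}$ for $j\ne0$. So the series $\sigma^2(H(t_h))$ converges absolutely.

### Step 2. Only pairings contribute

Fix an integer $L\ge1$. To each tuple in (7), attach the graph on $\{1,\dots,p\}$ that joins $i\ne j$ when $|k_i-k_j|\le L$.

*Graphs with an isolated vertex.* By (5), for $N\ge L$,

$$\sum_{l\in K}r(k,l)^2\le C,\qquad \sum_{l\in K,\ |l-k|>L}r(k,l)^2\le C(L^{1-2\gamma}+N^{1-2\gamma})\le 2CL^{1-2\gamma}.$$

If vertex $i$ is isolated, we may replace $r(k,l)$ by $r(k,l)\mathbf 1_{\{|k-l|>L\}}$ in the $i$-th factor of (6). By Lemma 4, all tuples with an isolated vertex contribute at most $CL^{1/2-\gamma}$ to (7) in absolute value. The constant does not depend on $L$.

*Other graphs that are not perfect matchings.* Every component has at least two vertices and some component has at least three. So there are at most $(p-1)/2$ components. For fixed $L$, there are $O(N^{(p-1)/2})$ such tuples. Since $|\xi_k|\le1$, they contribute $o(1)$.

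*Perfect matchings.* These occur only if $p=2q$ is even, and then there are $(p-1)!!$ of them. Fix one, and relabel the entries so that its pairs are $(k_i,k_i+j_i)$, with $i\le q$ and $|j_i|\le L$.

Call $(k_1,\dots,k_q)\in K^q$ *good* if its entries are more than $\sqrt N$ apart and more than $L$ from the ends of their windows. All but $o(N^q)$ elements of $K^q$ are good, so the others contribute $o(1)$. For a good element and large $n$, every choice of $j_1,\dots,j_q\in[-L,L]$ gives a tuple with the prescribed graph, and $w_{k_i+j_i}=w_{k_i}$.

If $k_i\in W(t_{h_i})$ for each $i$, then (8) holds with $x_i=t_{h_i}$. It holds uniformly over these good elements, because it holds along every sequence of them. Since $|W(t_h)|\sim2N$, the contribution of the matching to (7) tends to $v_L^q$, where

$$v_L=\sum_hb_h^2\sum_{|j|\le L}R_{H(t_h)}(j).$$

### Step 3. Conclusion

Let $n\to\infty$ and then $L\to\infty$. Since $\gamma>1/2$ and $v_L\to v$, Step 2 gives

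$$\mathbb ET_n^p\longrightarrow\begin{cases}(p-1)!!\;v^{p/2},&p\text{ even},\\ 0,&p\text{ odd}.\end{cases}$$

In particular $v\ge0$. By the method of moments, $T_n$ converges in law to $\mathcal N(0,v)$.

The $b_h$ were arbitrary and $|W(t_h)|\sim2N$. By the Cramér–Wold theorem, $\sqrt{2N}\,(S_n(t_h)-\mathbb ES_n(t_h))_{h\le u}$ converges to independent centred Gaussian variables with variances $\sigma^2(H(t_h))$.

The hypotheses give $\kappa\ge(1-\alpha)/2$ and $\alpha\beta>(1-\alpha)/2$. So the bias (4) is $o(N^{-1/2})$, and we may replace $\mathbb ES_n(t_h)$ by $\Lambda(H(t_h))$. The delta method applied to $\Lambda^{-1}$ completes the proof. $\blacksquare$
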